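\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\proof}{\noindent{\sc Proof : }}
\newcommand{\qed}{{\sc Q.e.d.}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\bH}{\partial_\infty\mathbb H^2}
\newcommand{\Le}{{\rm Left}}
\newcommand{\Ri}{{\rm Right}}

\begin{document}
\title{Convex Configurations, Pairs of Pants\\ and Well Displacing Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a closed oriented hyperbolic surface $S=\HH/\Gamma$, and write $\ell(\gamma)$ for the translation length of $\gamma\in\Gamma$. Two families of representations of $\Gamma$ will concern us.
\begin{itemize}
\item {\sc Hitchin representations in $PSL(n,\R)$, $n\geq 2$.} Composing a discrete faithful representation in $PSL(2,\R)$ with the irreducible representation of dimension $n$ gives a {\em Fuchsian} representation. A representation is {\em Hitchin} when a path of representations joins it to a Fuchsian one.
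\item {\sc Maximal representations in $PSp(2n,\R)$.} The {\em Toledo invariant} $\tau(\rho)$ is the integral over $S$ of the K\"ahler form of the symmetric space, pulled back by an equivariant map. It is normalised so that $\tau(\rho)=2c_1(\rho)$ when $\rho$ lifts to $Sp(2n,\R)$, where $c_1(\rho)$ is the first Chern number of the flat symplectic vector bundle. The representation is {\em maximal} when $|\tau(\rho)|=n|\chi(S)|$.
\end{itemize}
A representation $\rho$ is {\em well displacing} if, for each word length $|\cdot|$ on $\Gamma$, there are $A,B>0$ such that
$$
d(x,\rho(\gamma)x)\geq A\inf_{\eta\in\Gamma}|\eta\gamma\eta^{-1}|-B
$$
for all $\gamma\in\Gamma$ and all points $x$ of the symmetric space. We give a new proof of the main theorem of Labourie's article \cite{Lab}. Let $r$ denote the spectral radius.

\begin{theorem}\label{main}
If $\rho$ is Hitchin or maximal, then it is well displacing. More precisely, there is a constant $c>0$, locally uniform in $\rho$, such that
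\begin{equation}\label{eq:main}
\forall\gamma\in\Gamma,\qquad \log r(\rho(\gamma))\geq c\,\ell(\gamma).
\end{equation}
\end{theorem}

The proof in \cite{Lab} starts from the limit curves of \cite{FLA} and \cite{BILW}. Nowadays the theorem is deduced in a few lines from the Anosov property (see \cite{GW}). Either way, the work lies in what is quoted. For Hitchin representations this is \cite{FLA}, which relies on Higgs bundles for irreducibility, or else positivity in flag varieties \cite{FG,GLW,BGLPW,FTWZ}, where the recent proofs of closedness go through a collar lemma. For maximal representations it is the boundary map provided by bounded cohomology \cite{BILW}.

We start from the two definitions above and use none of this. In particular, we construct no limit curve. In both cases we write down homogeneous functions on the vector space which are multiplied by a definite factor as one advances along a geodesic of $\HH$.

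\subsubsection{Hitchin representations are convex}
We only consider the orbit of one eigenline of one element, and the signs of the determinants of $n$ points of this orbit. We show that their positivity persists along paths of representations. It is an open condition because finitely many determinants control all the others. It is closed by Cramer's rule, applied in a well chosen basis. Besides plane hyperbolic geometry, the tools are the three-term Pl\"ucker relation, Perron's theorem on positive matrices and Hilbert's basis theorem. The homogeneous functions are products of $n$ linear forms.

\subsubsection{Maximal representations give increasing quadratic forms}
Here the functions come from the quadratic forms $\omega((1-\rho(\gamma))^{-1}u,u)$. Two elements with distant axes, suitably oriented, bound a pair of pants in a finite cover of $S$. Maximality forces the sum of their two forms to be definite. We quote two classical theorems of topology, neither of which concerns maximal representations: Meyer's signature formula and Scott's theorem on finite covers.

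\subsubsection{Two properness statements}
We also recall how the two main applications in \cite{Lab} follow from (\ref{eq:main}).
\begin{coro}\label{coro}
The Mapping Class Group acts properly on the spaces of conjugacy classes of Hitchin and of maximal representations. For each such representation, the energy is a proper function on Teichm\"uller space.
\end{coro}

\subsubsection{Comments on earlier work}
Following a convex curve along a deformation is the strategy of \cite{FLA}. Positive maps defined only on an invariant subset of the circle appear in \cite{FG,GLW}, and \cite{FTWZ} shows by other means that finitely many conditions characterise positivity. Our three uses of the Pl\"ucker relation are adapted from total positivity and spline theory: Fekete's criterion \cite{Fe}, de Boor's algorithm \cite{dB}, and the proof of variation diminishing by knot insertion \cite{LR}.

The cocycle of Section \ref{sec:max} goes back to Meyer \cite{Me1,Me2} and Turaev \cite{Tu}. The relation between signature and Toledo invariant is studied further by Kim, Pansu and Wan \cite{KPW}. Calegari \cite{Ca} used Scott's theorem and immersed surfaces to reprove that maximal representations are discrete.

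Proposition \ref{growth} is a variant of the usual criteria by cones or quadratic forms \cite{Wo,BPS}. Nested quadrics are used for maximal representations by Davalo \cite{Da}, and nested filled hyperboloids for certain cyclic Higgs bundles by Bronstein, Davalo and Li \cite{BDL}. The works quoted after Theorem \ref{main} prove much more than this theorem, and we do not recover their flag curves or cross ratios.

\subsubsection{Outline of the paper}
\begin{itemize}
\item {\sc 2. Gauges.} A criterion for Inequality (\ref{eq:main}).
\item {\sc 3. Hitchin representations.} Convexity, and the first half of Theorem \ref{main}.
\item {\sc 4. Maximal representations.} The second half, which is independent of Section 3.
\item {\sc 5. Mapping Class Group and energy.} The proof of Corollary \ref{coro}.
\end{itemize}

\section{Gauges}

We use freely that every $\Gamma$-orbit in the circle $\bH$ is dense, and that the pairs $(\gamma^-,\gamma^+)$ of repelling and attracting fixed points are dense in $\bH\times\bH$.

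Let $U\HH$ be the unit tangent bundle and $w\mapsto w_t$ the geodesic flow. The geodesics perpendicular to $w$ and to $w_1$ at their foot points bound a strip. This strip has two open arcs at infinity, which we call $\Le(w)$ and $\Ri(w)$ according to their side as seen from $w$.

\subsection{A criterion for growth}
A {\em system of gates} consists of a set $\Sigma$ on which $\Gamma$ acts, an open cover $(U_\sigma)_{\sigma\in\Sigma}$ of $U\HH$ with $U_{g\sigma}=gU_\sigma$, and a number $T>0$. We say $\sigma'$ {\em follows} $\sigma$ if there is $w\in U_\sigma$ with $w_T\in U_{\sigma'}$.

A {\em gauge} of degree $k>0$ is a continuous function $Q:\R^N\to[0,\infty)$, not identically zero, such that $Q(tu)=|t|^kQ(u)$ for all real $t$.

\begin{proposition}\label{growth}
Let $\rho$ be a representation of $\Gamma$ in $PSL(N,\R)$. Suppose we are given a system of gates and gauges $Q_\sigma$ of degree $k$ with $Q_{g\sigma}\circ\rho(g)=Q_\sigma$. Suppose that, whenever $\sigma'$ follows $\sigma$,
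$$
Q_{\sigma'}\geq\kappa(\sigma,\sigma')\,Q_\sigma\quad\hbox{for some number }\kappa(\sigma,\sigma')>1 .
$$
Then (\ref{eq:main}) holds with $c=\frac1{kT}\min_{\mathcal F}\log\kappa$, where $\mathcal F$ is a finite set of pairs which depends only on the system of gates.
\end{proposition}

\proof Fix $o\in\HH$. Choose a compact set $K\subset U\HH$ which contains the unit vectors at $o$ and whose translates cover $U\HH$. Choose a finite set $\Sigma_0\subset\Sigma$ such that the corresponding $U_\sigma$ cover $K$. Let $\mathcal F$ be the set of pairs $(\sigma,g\sigma')$ such that $\sigma,\sigma'\in\Sigma_0$, $gK$ meets $\{w_T: w\in K\}$, and $g\sigma'$ follows $\sigma$. This set is finite.

Given $\gamma$, let $w$ be a unit vector at $o$ pointing to $\gamma^{-1}o$, and let $s=\lfloor d(o,\gamma o)/T\rfloor$. For $0\leq j\leq s$, choose $g_j\in\Gamma$ and $\sigma_j\in\Sigma_0$ with $g_j^{-1}w_{jT}\in K\cap U_{\sigma_j}$, taking $g_0=1$. Each pair $(g_j\sigma_j,g_{j+1}\sigma_{j+1})$ is a translate of a pair of $\mathcal F$. Therefore
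$$
Q_{\sigma_s}\circ\rho(g_s^{-1})=Q_{g_s\sigma_s}\geq e^{ckTs}\,Q_{\sigma_0}.
$$
Take maxima over the unit sphere. Since $\Sigma_0$ is finite, $\log\|\rho(g_s^{-1})\|\geq cTs-C_1$. Now $\gamma g_s$ moves $o$ by a bounded amount, so it lies in a fixed finite subset of $\Gamma$. Hence
$$
\log\|\rho(\gamma)\|\geq c\,d(o,\gamma o)-C_2,
$$
with $C_1$ and $C_2$ independent of $\gamma$. Apply this to $\gamma^j$, divide by $j$, and let $j$ tend to infinity. \qed

\subsection{Displacement}\label{disp}
Inequality (\ref{eq:main}) implies that $\rho$ is well displacing. Indeed, let $x$ be the image under $h$ of the base point of the symmetric space. Up to a constant factor, $d(x,\rho(\gamma)x)$ is the Euclidean norm of the vector of logarithms of the singular values of $h^{-1}\rho(\gamma)h$. This norm is at least $\log r(\rho(\gamma))$. On the other hand, some conjugate of $\gamma$ moves $o$ by at most $\ell(\gamma)+2\,{\rm diam}(S)$. By the \v Svarc--Milnor lemma, its word length is bounded by an affine function of $\ell(\gamma)$.

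\section{Hitchin representations}

Fix an element $a$ generating a maximal cyclic subgroup of $\Gamma$, so that $\langle a\rangle$ is the stabiliser of $a^+$. Put $P=\Gamma a^+$ and $m=n-1$. Cutting the counterclockwise circle at a point outside $P$ gives a linear order on $P$.

Let $v:P\to\R^n$ be a map. For subsets $X=\{x_1<\dots<x_n\}$ and $Z=\{z_1<\dots<z_m\}$ of $P$, define the {\em bracket} $[X]$ and the linear form $h_Z$ by
$$
[X]=\det(v(x_1),\dots,v(x_n)),\qquad h_Z(u)=\det(v(z_1),\dots,v(z_m),u).
$$
A map $\xi:P\to\mathbb P(\R^n)$ is {\em convex} if it has a lift $v$ whose brackets are all positive, for one of the two orientations of $\R^n$. The cut does not matter: when an initial segment of $P$ is moved to the end, multiply $v$ by $(-1)^{n-1}$ on it. A representation in $PSL(n,\R)$ is {\em convex} if it has an equivariant convex map. Our goal is the following statement, proved in Paragraph \ref{proofhit}.

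\subsection{Convex maps}
\begin{theorem}\label{hitconv}
Every Hitchin representation is convex.
\end{theorem}

We write unions by juxtaposition. Let $Y\subset P$ have $n-2$ points, and let $x<y<z$ be points of $P\setminus Y$. For any map $v$,
\begin{equation}\label{eq:pl}
[Yxz]\,h_{Yy}=[Yyz]\,h_{Yx}+[Yxy]\,h_{Yz}.
\end{equation}
This is the Pl\"ucker relation for the alternating form $\det(v(Y),\cdot,\cdot)$, which has rank at most two. Putting the columns in increasing order multiplies the three terms by the same sign. Thus, when the brackets are positive, {\em $h_{Yy}$ is a combination of $h_{Yx}$ and $h_{Yz}$ with positive coefficients}.

\subsubsection{Frames}
A {\em frame} is a cyclically ordered tuple $\sigma=(x_1,\dots,x_{2m})$ of distinct points of $P$. Its {\em inner arc} is $(x_m,x_{m+1})$ and its {\em outer arc} is $(x_{2m},x_1)$. A frame $\sigma'$ is {\em inside} $\sigma$ if $x_m,x'_1,\dots,x'_{2m},x_{m+1}$ are distinct and cyclically ordered.

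Let $\xi$ be convex. Cut the circle in the outer arc of $\sigma$, choose a lift with positive brackets, and put
$$
h_i=h_{\{x_i,\dots,x_{i+m-1}\}},\qquad 1\leq i\leq n.
$$
We call these forms the {\em coordinates} of $\sigma$. They form a basis of the dual space: if $x_{2m+1}>x_{2m}$, the matrix $(h_i(v(x_{m+j})))_{1\leq i,j\leq n}$ is triangular with nonzero diagonal. Up to positive factors and a common sign, they are characterised by two properties which only involve $\xi$:
\begin{itemize}
\item the kernel of $h_i$ is $\xi(x_i)+\dots+\xi(x_{i+m-1})$;
\item if $y\in P$ is in the outer arc, all the $h_i$ have the same sign on a nonzero vector of $\xi(y)$.
\end{itemize}

\begin{lemma}\label{nest}
If $\sigma'$ is inside $\sigma$, their coordinates satisfy $h'_i=\sum_jM_{ij}h_j$ with all $M_{ij}>0$, for a suitable choice of the common sign.
\end{lemma}

\proof Cut in the outer arc of $\sigma$. We must show that $h_Z$ has positive coefficients on $h_1,\dots,h_n$ when $Z=\{z_1,\dots,z_m\}$ lies in the inner arc. For $0\leq k\leq m$ and $1\leq i\leq n-k$, put
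$$
Z_i^k=\{z_1,\dots,z_k\}\cup\{x_j: i+k\leq j\leq i+m-1\}.
$$
For $k\geq1$, replacing $z_k$ in $Z^k_i$ by $x_{i+k-1}$ gives $Z_i^{k-1}$, and replacing it by $x_{i+m}$ gives $Z_{i+1}^{k-1}$. Moreover $x_{i+k-1}<z_k<x_{i+m}$. By (\ref{eq:pl}) and induction on $k$, $h_{Z_i^k}$ is a combination of $h_i,\dots,h_{i+k}$ with positive coefficients. Finally $Z_1^m=Z$. \qed

\begin{lemma}\label{sign}
For every $u\in\R^n$, there is a frame whose coordinates are all nonnegative, or all nonpositive, on $u$.
\end{lemma}

\proof Fix a cut. For a finite set $F\subset P$, list the numbers $h_Z(u)$, where $Z$ runs from left to right through the sets of $m$ consecutive points of $F$. Let $s(F)$ be the number of sign changes in this list, zeros being ignored.

Add to $F$ a point with at least $m$ points of $F$ on each side. By (\ref{eq:pl}), as in the step $k=1$ above, the list changes as follows. Between certain adjacent terms one inserts a positive combination of these two terms, and then one deletes some old terms. Neither operation increases $s$.

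The first $m$ and last $m$ points of $F$ give a list of length $n$. Adding the other points one at a time, we get $s(F)\leq n-1$ whenever $\sharp F\geq 2m$. Choose $F$ so that its list has length $n^2$. Some block of $n$ successive terms then has no sign change, and it comes from a frame. \qed

\subsubsection{Convex representations are irreducible}
A matrix is {\em proximal} if it has a single eigenvalue of largest modulus, counted with multiplicity. The corresponding eigenline is its {\em attracting line}. Proximality is an open condition, and the attracting line varies continuously. By Perron's theorem, a matrix with positive entries is proximal, and its attracting line attracts the line of every nonzero vector with nonnegative entries.

\begin{proposition}\label{irr}
Let $\xi$ be a convex $\rho$-equivariant map. Then $\rho(a)$ is proximal with attracting line $\xi(a^+)$, and $\rho$ is irreducible.
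\end{proposition}

\proof Let $\gamma$ be a conjugate of $a$, and let $A\in SL(n,\R)$ lift $\rho(\gamma)$. Let $\sigma$ be a frame with $\gamma^-$ in its inner arc and $\gamma^+$ in its outer arc. For $k$ large, $\gamma^{-k}\sigma$ is inside $\sigma$, and its coordinates are the $h_i\circ A^k$. By Lemma \ref{nest}, $A^k$ or $-A^k$ has positive entries in the coordinates of $\sigma$. The line $\xi(\gamma^+)$ is invariant and contains a vector with positive coordinates. Hence $A$ is proximal with attracting line $\xi(\gamma^+)$.

Now let $u\neq0$ belong to an invariant subspace $W$, and let $\sigma_0$ be a frame given by Lemma \ref{sign}. Choose the conjugate $\gamma$ with $\gamma^-$ in the inner arc of $\sigma_0$, and choose $\sigma$ as above inside $\sigma_0$. By Lemma \ref{nest}, $u$ or $-u$ has positive coordinates in $\sigma$. So the lines $\R A^{kj}u$ converge to $\xi(\gamma^+)$. Thus $W$ contains $\xi(\gamma^+)$, hence all the lines of $\xi(P)$, and $W=\R^n$. \qed

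\subsection{Convexity is open}
\begin{proposition}\label{open}
Let $(\rho_t)$ be a path of representations. If $\rho_s$ is convex, so is $\rho_t$ for $t$ close to $s$.
\end{proposition}

Given an enumeration $p_1,p_2,\dots$ of $P$, put $P_k=\{p_1,\dots,p_k\}$. A {\em test set} is a set of $n$ points which, for some $k$, contains $p_k$ and is consecutive in $P_k$ for the cyclic order. The proposition will follow from two lemmas.

\begin{lemma}\label{test}
Let $v:P\to\R^n$ be any map. If the brackets of the test sets are positive, then all brackets are positive.
\end{lemma}

\proof Evaluating (\ref{eq:pl}) on $v(p)$ gives, for $x<y<z<p$ outside $Y$,
\begin{equation}\label{eq:pl2}
[Yxz][Yyp]=[Yyz][Yxp]+[Yxy][Yzp].
\end{equation}
This identity is invariant under cyclic permutations of $(x,y,z,p)$, so it holds for every cyclically ordered quadruple.

Assume the brackets in $P_{k-1}$ are positive. Let $X\subset P_k$ have $n$ points and contain $p=p_k$. Let $B$ be the largest subset of $X$ which contains $p$ and is cyclically consecutive in $P_k$. We argue by descending induction on $\sharp B$. If $B=X$, then $X$ is a test set. Otherwise, pick $y\in X\setminus B$. Let $x$ and $z$ be the points of $P_k$ just after and just before $B$, and put $Y=X\setminus\{y,p\}$. In (\ref{eq:pl2}), the brackets without $p$ are positive. So are $[Yxp]$ and $[Yzp]$, for which $B$ is larger. Hence $[X]=[Yyp]>0$. \qed

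\begin{lemma}\label{finite}
For a suitable enumeration of $P$, the test sets lie in finitely many $\Gamma$-orbits.
\end{lemma}

\proof For $x=ga^+$, let $L_x$ be the axis of $gag^{-1}$. A compact set meets $L_x$ for only finitely many $x\in P$. So we can enumerate $P$ in order of nondecreasing distance $d(o,L_x)$. By density of $P$ and compactness of $U\HH/\Gamma$, there is a constant $C$ with the following property. For every $w\in U\HH$, each of $\Le(w)$ and $\Ri(w)$ contains $n$ points $y\in P$ such that $L_y$ passes within $C$ of the foot point of $w$.

Let $X$ be a test set for the index $k$, and put $R=d(o,L_{p_k})$. Discarding finitely many test sets, we assume $R>C+1$. Let $w$ be the tangent vector to the ray $[o,p_k)$ at the point $b$ at distance $R-C-1$ from $o$. The $2n$ points provided by $w$ have axes within $R-1$ of $o$, so they belong to $P_k$. There are $n$ of them on each side of $p_k$. Therefore $X$ lies in the boundary of the half-plane in front of $w$.

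Let $y\in X$. In a hyperbolic triangle, possibly with ideal vertices, a vertex of angle at least $\pi/2$ is within $1$ of the opposite side. We use this twice.
\begin{itemize}
\item The triangle $(o,b,y)$ shows that the ray $[o,y)$ passes within $1$ of $b$. It does so at a time between $R-C-2$ and $R-C$.
\item Let $f$ be the point of $L_y$ closest to $o$, so that $d(o,f)\leq R$. The triangle $(o,f,y)$ shows that the ray comes within $1$ of $L_y$ at a time at most $R+1$. Being asymptotic to $L_y$, it is still within $1$ of $L_y$ at time $R+1$.
\end{itemize}
Hence $d(b,L_y)\leq C+5$ for all $y\in X$. Translating $b$ into a compact fundamental domain leaves finitely many possibilities for $X$. \qed

\subsubsection{Proof of Proposition \ref{open}}
By Proposition \ref{irr}, $\rho_t(a)$ is proximal for $t$ near $s$. Let $\xi_t$ be the $\rho_t$-equivariant map which sends $a^+$ to the attracting line of $\rho_t(a)$. Then $\xi_s$ is the convex map of $\rho_s$. For each $x\in P$, lift $\xi_t(x)$ to a vector $v_t(x)$ depending continuously on $t$, in such a way that $v_s$ has positive brackets.

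The vanishing of a bracket $[X]$ of $v_t$ depends only on the orbit of $X$. By Lemma \ref{finite}, there is an interval around $s$ on which no bracket of a test set vanishes. These brackets stay positive on that interval, and Lemma \ref{test} applies. \qed

\subsection{Convexity is closed}
\begin{proposition}\label{closed}
A limit of convex representations is convex.
\end{proposition}

We first show that a limit of convex maps can only degenerate by falling into a hyperplane.

\begin{lemma}\label{strict}
Let $\xi:P\to\mathbb P(\R^n)$ be equivariant under some representation, and suppose its image spans $\R^n$. If a lift $v$ has nonnegative brackets, then its brackets are positive.
\end{lemma}

\proof For a nonempty open arc $I$, let $V_I$ be the span of $v(I\cap P)$. Choose $I$ with $\dim V_I$ minimal. The translates of $I$ cover the circle, and by minimality two overlapping translates have the same span. By connectedness they all have the same span, which must be $\R^n$. Thus every open arc spans $\R^n$.

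Suppose a bracket vanishes. Let $x_1<\dots<x_k$ be a minimal set on which $v$ is linearly dependent, so that $2\leq k\leq n$. By adding points greater than $x_k$, enlarge $\{x_3,\dots,x_k\}$ to a set $Y$ of $n-2$ points such that $v(x_2)$ and $v(Y)$ span a hyperplane $H$. Modulo the span of $v(Y)$ we have $v(x_1)=\lambda v(x_2)$, with $\lambda\neq0$. Choose $y<x_1<z<x_2$ with $v(y),v(z)\notin H$. Then
$$
[yx_1Y]=\lambda\,[yx_2Y],\qquad [x_1zY]=-\lambda\,[zx_2Y].
$$
The two brackets on the right are positive. So one of those on the left is negative, a contradiction. \qed

\subsubsection{Proof of Proposition \ref{closed}}
Let $\rho_k\to\rho$, where $\rho_k$ has an equivariant convex map $\xi_k$. Write $\Gamma$ as a quotient of a finitely generated free group $\Phi$. Lift the $\rho_k$ to homomorphisms $A_k:\Phi\to SL(n,\R)$ converging to a lift $A_\infty$ of $\rho$. Let $e_k$ be a unit vector of $\xi_k(a^+)$.

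For ${\bf g}=(g_1,\dots,g_n)\in\Phi^n$, consider the polynomial function
$$
D_{\bf g}(A,e)=\det(A(g_1)e,\dots,A(g_n)e)
$$
on ${\rm Hom}(\Phi,SL(n,\R))\times\R^n$. By Hilbert's basis theorem, all these functions are combinations, with polynomial coefficients, of finitely many of them. Along a subsequence, a fixed member $D_{\bf f}$ of this finite family has the largest absolute value at $(A_k,e_k)$. This value is nonzero, since $\xi_k(P)$ spans $\R^n$. As the sequence $(A_k,e_k)$ is bounded,
$$
\forall{\bf g}\in\Phi^n,\qquad\sup_k\left|\frac{D_{\bf g}(A_k,e_k)}{D_{\bf f}(A_k,e_k)}\right|<\infty .
$$
Let $B_k$ be the matrix with columns $A_k(f_i)e_k$. By Cramer's rule, $B_k^{-1}A_k(g)e_k$ is bounded for each $g\in\Phi$. Hence so is $B_k^{-1}A_k(g)B_k$, whose columns are the $B_k^{-1}A_k(gf_i)e_k$. Along a further subsequence, $B_k^{-1}A_kB_k$ converges to a homomorphism $A':\Phi\to SL(n,\R)$, which lifts a representation $\rho'$ of $\Gamma$.

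Lift the convex maps $B_k^{-1}\xi_k$ to maps with values in the unit sphere and positive brackets. Since $P$ is countable, we may assume that these lifts converge pointwise and use the same orientation. The limit has nonnegative brackets and lifts a $\rho'$-equivariant map. Its image spans $\R^n$, because $B_k^{-1}\xi_k(f_ia^+)$ is the $i$-th coordinate axis for every $k$. By Lemma \ref{strict}, $\rho'$ is convex. By Proposition \ref{irr}, it is irreducible.

Finally, let $B\neq0$ be a limit point of $B_k/\|B_k\|$. Then $A_\infty(g)B=BA'(g)$ for all $g$. The kernel of $B$ is invariant under $\rho'$, so it is zero. Thus $\rho=B\rho'B^{-1}$ is convex. \qed

\subsection{Hitchin representations are well displacing}\label{proofhit}
A Fuchsian representation is convex. Indeed, compose the equivariant homeomorphism from $\bH$ to $\mathbb P(\R^2)$ with $t\mapsto[1:t:\dots:t^{n-1}]$; the brackets are Vandermonde determinants. Theorem \ref{hitconv} now follows from Propositions \ref{open} and \ref{closed}.

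We deduce Theorem \ref{main} for a Hitchin representation $\rho$. Let $\Sigma$ be the set of frames, let $T=1$, and let
$$
U_\sigma=\{w:\ x_1,\dots,x_m\in\Ri(w),\ \ x_{m+1},\dots,x_{2m}\in\Le(w)\}.
$$
This is a system of gates. Using the coordinates of $\sigma$, put
$$
Q_\sigma(u)=\frac{|h_1(u)\cdots h_n(u)|}{|\det(h_1,\dots,h_n)|}
$$
if the $h_i(u)$ all have the same sign, and $Q_\sigma(u)=0$ otherwise. This is a gauge of degree $n$. It does not depend on the choice of the coordinates, so $Q_{g\sigma}\circ\rho(g)=Q_\sigma$.

If $\sigma'$ follows $\sigma$, it is inside $\sigma$. Let $M$ be the matrix of Lemma \ref{nest}, and let ${\rm per}\,M=\sum_{\pi\in\mathfrak S_n}\prod_iM_{i\pi(i)}$ be its permanent. When the $h_j(u)$ are all positive, expanding the product gives $\prod_ih'_i(u)\geq({\rm per}\,M)\prod_jh_j(u)$. Hence
$$
Q_{\sigma'}\geq\kappa\,Q_\sigma,\qquad\kappa=\frac{{\rm per}\,M}{|\det M|}.
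$$
Here $\kappa>1$, because $n\geq2$ and the entries of $M$ are positive. By Proposition \ref{irr}, each line $\xi(x)$ depends continuously on $\rho$, and therefore so does $\kappa$. Proposition \ref{growth} and Paragraph \ref{disp} complete the proof. \qed

\section{Maximal representations}\label{sec:max}

Let $\rho$ be maximal. The obstruction to lifting $\rho$ to $Sp(2n,\R)$ lies in $H^2(S,\mathbb Z/2)$, so it vanishes on a connected double cover. On this cover $\rho$ is still maximal, and nearby representations have nearby lifts. Moreover, (\ref{eq:main}) holds for $\gamma$ as soon as it holds for $\gamma^2$. We may therefore assume that $\rho$ takes its values in $Sp(2n,\R)$. Let $\omega$ be the symplectic form of $\R^{2n}$.

\subsection{Two classical theorems}
For $A,B\in Sp(2n,\R)$, {\em Meyer's form} is the bilinear form
$$
\big((x,y),(x',y')\big)\mapsto\omega\big(x+y,(1-B)y'\big)
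$$
on the space of pairs $(x,y)\in\R^{2n}\oplus\R^{2n}$ such that $(A^{-1}-1)x=(1-B)y$. We use the following result of \cite{Me1,Me2}; see also \cite{Tu} and the exposition in \cite{BCRR}.

\begin{theorem}\label{meyer}{\sc [Meyer]}
This form is symmetric. Let $\mu(A,B)$ be its signature. Let a closed oriented surface be cut into pairs of pants $Y_i$. Choose generators $\alpha_i,\beta_i$ of $\pi_1(Y_i)$ such that $\alpha_i$, $\beta_i$ and $(\alpha_i\beta_i)^{-1}$ represent the oriented boundary curves. Then, for every representation $\theta$ of the fundamental group of the surface in $Sp(2n,\R)$,
$$
\sum_i\mu(\theta(\alpha_i),\theta(\beta_i))=\pm4c_1(\theta),
$$
where the sign depends only on conventions.
\end{theorem}

The second result is from \cite{Sc}.

\begin{theorem}\label{scott}{\sc [Scott]}
Let $\Lambda$ be a finitely generated subgroup of $\Gamma$, and $Y$ a compact subset of $\HH/\Lambda$. There is a subgroup $\Gamma'\supset\Lambda$ of finite index in $\Gamma$ such that $Y$ projects injectively to $\HH/\Gamma'$.
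\end{theorem}

\subsection{Pairs of pants and quadratic forms}
Let $\ell_0$ be the length of the shortest closed geodesic of $S$. Fix $d_0>0$ such that
$$
\sinh^2(\ell_0/2)\cosh d_0>\cosh^2(\ell_0/2)+1 .
$$
We say two nontrivial elements of $\Gamma$ {\em face each other} if their oriented axes are at distance at least $d_0$ and each lies on the left of the other.

\begin{proposition}\label{pants}
There is a sign $\epsilon$, depending only on the sign of $\tau(\rho)$, with the following property. If $\alpha$ and $\beta$ face each other, then $1-\rho(\alpha)$ and $1-\rho(\beta)$ are invertible, and $q_\alpha+q_\beta$ is negative definite, where
$$
q_\gamma(u)=\epsilon\,\omega\big((1-\rho(\gamma))^{-1}u,u\big).
$$
\end{proposition}

Note that $q_{g\gamma g^{-1}}\circ\rho(g)=q_\gamma$. Since $(1-A)^{-1}+(1-A^{-1})^{-1}=1$, we also have $q_{\gamma^{-1}}=-q_\gamma$.
\medskip

\proof Let $d$ be the distance between the axes. By the choice of $d_0$,
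$$
\sinh\tfrac{\ell(\alpha)}2\,\sinh\tfrac{\ell(\beta)}2\,\cosh d-\cosh\tfrac{\ell(\alpha)}2\,\cosh\tfrac{\ell(\beta)}2>1 .
$$
By the cosine law for right-angled hexagons, there is a hyperbolic pair of pants $Y$ with two boundary geodesics of lengths $\ell(\alpha)$ and $\ell(\beta)$ joined by a seam of length $d$. These three numbers determine $(\alpha,\beta)$ up to conjugation in $PSL(2,\R)$. So $Y$ is the convex core of $\HH/\langle\alpha,\beta\rangle$, with oriented boundary curves $\alpha$, $\beta$ and $(\alpha\beta)^{-1}$.

By Theorem \ref{scott}, $Y$ embeds in a finite cover $S'$ of $S$. It is then one of the $|\chi(S')|$ pieces of a pants decomposition of $S'$. Chern numbers and Euler characteristics are both multiplied by the degree of the cover. By maximality, the sum in Theorem \ref{meyer} is therefore $-2n\epsilon|\chi(S')|$, for a sign $\epsilon$ which depends only on that of $\tau(\rho)$.

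Meyer's form depends on its second argument only through $(1-B)y'$. Being symmetric, it descends under the map
$$
(x,y)\mapsto u=(A^{-1}-1)x=(1-B)y
$$
to a form on ${\rm Im}(1-A)\cap{\rm Im}(1-B)$. Thus $|\mu(A,B)|\leq2n$, and every term of the sum must equal $-2n\epsilon$. In particular, for $A=\rho(\alpha)$ and $B=\rho(\beta)$, both $1-A$ and $1-B$ are invertible, and
$$
u\mapsto\epsilon\,\omega(x+y,u)=-q_{\alpha^{-1}}(u)+q_\beta(u)=q_\alpha(u)+q_\beta(u)
$$
is negative definite on $\R^{2n}$. \qed

\subsection{Maximal representations are well displacing}
Every $\gamma\neq1$ faces one of its conjugates. Indeed, take $\delta$ with both fixed points on the left of the axis $L$ of $\gamma$. For $k$ large, $\delta^kL$ and $\delta^{-k}L$ are on the left of $L$ and far from it, so $\gamma$ faces $\delta^k\gamma\delta^{-k}$. By Proposition \ref{pants}, $q_\gamma$ is defined and takes a negative value. Applying this to $\gamma^{-1}$ shows that $q_\gamma$ takes a positive value too. Therefore
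$$
Q_\gamma=\max(q_\gamma,0)
$$
is a gauge of degree $2$, and $Q_{g\gamma g^{-1}}\circ\rho(g)=Q_\gamma$.

Let $\Gamma$ act on $\Sigma=\Gamma\setminus\{1\}$ by conjugation, let $T=d_0+1$, and let
$$
U_\gamma=\{w:\ \gamma^-\in\Le(w),\ \gamma^+\in\Ri(w)\}.
$$
This is a system of gates. Suppose $\beta$ follows $\alpha$. Their axes cross the same geodesic from left to right, within strips at distance $d_0$ from each other, that of $\alpha$ coming first. So $\alpha$ and $\beta^{-1}$ face each other, and $q_\beta-q_\alpha$ is positive definite. It follows that
$$
Q_\beta\geq\kappa\,Q_\alpha,\qquad\kappa=1+\frac{\min_{\|u\|=1}(q_\beta-q_\alpha)(u)}{\max_{\|u\|=1}q_\alpha(u)}>1 .
$$
The number $\kappa$ depends continuously on $\rho$. Proposition \ref{growth} and Paragraph \ref{disp} now finish the proof of Theorem \ref{main}. \qed

\section{Mapping Class Group and energy}

We prove Corollary \ref{coro} by standard arguments; compare \cite{Lab,Wi} for the first and \cite{SY,GoW} for the second. Fix simple closed curves $\gamma_1,\dots,\gamma_s$ which fill $S$. An upper bound on all the lengths $\ell(\varphi\gamma_i)$ leaves only finitely many mapping classes $\varphi$.

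\subsection{The action is proper}
Let $\mathcal K$ be a compact set of conjugacy classes of Hitchin or of maximal representations. There are $c,c'>0$ such that
$$
c\,\ell(\gamma)\leq\log r(\rho(\gamma))\leq c'\ell(\gamma)
$$
for all $\gamma\in\Gamma$ and $[\rho]\in\mathcal K$. It suffices to check this locally in $\rho$. The lower bound is Theorem \ref{main}. For the upper bound, write a conjugate of $\gamma$ as a word whose length is at most a constant times $\ell(\gamma)$. If both $[\rho]$ and $[\rho\circ\varphi]$ lie in $\mathcal K$, we get $c\,\ell(\varphi\gamma_i)\leq c'\ell(\gamma_i)$ for all $i$. Only finitely many $\varphi$ satisfy this. \qed

\subsection{The energy is proper}
For a complex structure $J$ on $S$, the {\em energy} $e_\rho(J)$ is the infimum of $\int_S\|df\|^2$ over smooth $\rho$-equivariant maps $f$ to the symmetric space. Let $\ell_J$ be the length function of the hyperbolic metric of $J$.

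By the collar lemma of hyperbolic geometry, a simple closed geodesic $\gamma$ is the core of an embedded annulus conformal to $(\R/\mathbb Z)\times(0,\nu(\ell_J(\gamma)))$. Here $\nu$ is a positive decreasing function which tends to infinity at $0$. On each horizontal circle, $f$ has length at least the displacement of $\rho(\gamma)$. The Cauchy--Schwarz inequality, Paragraph \ref{disp} and (\ref{eq:main}) give
$$
e_\rho(J)\geq c''\,\nu(\ell_J(\gamma))\,\ell(\gamma)^2,
$$
where $c''>0$ depends only on $\rho$.

Suppose $e_\rho(J_k)$ is bounded. Since $\ell(\gamma)\geq\ell_0$, the systoles of the $J_k$ are bounded away from zero. By Mumford's compactness theorem, $J_k=\varphi_kJ'_k$, where the $\varphi_k$ are mapping classes and the $J'_k$ stay in a compact set. The lengths $\ell_{J_k}(\varphi_k\gamma_i)=\ell_{J'_k}(\gamma_i)$ are bounded, so the same inequality bounds the $\ell(\varphi_k\gamma_i)$. Hence the $\varphi_k$ range over a finite set, and the $J_k$ stay in a compact set. \qed

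\end{document}
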